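\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\cC{\mathcal{C}}
\newcommand\cF{\mathcal{F}}
\newcommand\cS{\mathcal{S}}
\newcommand\loc{\operatorname{loc}}
\newcommand\supp{\operatorname{supp}}
\newcommand\re{\operatorname{Re}}
\newcommand\eps{\varepsilon}
\newcommand\jp[1]{\langle #1\rangle}

\begin{document}

\title[Fractional Laplacian with drift]{An elementary proof of regularity for
the supercritical fractional Laplacian with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Epstein and Pop proved that solutions of $(-\Delta)^su+\nu\cdot\nabla u=f$,
with $0<s<1/2$, are $2s$ derivatives smoother than $f$ in the Sobolev scale,
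near any point where the smooth drift $\nu$ does not vanish. We give a short,
self-contained proof of this theorem. The Fourier transform of the equation is
tested against a weighted copy of the solution, and a three-line inequality for
the weight disposes of the drift. No parametrix, change of coordinates,
symbolic calculus or Littlewood--Paley decomposition is used. The proof also
shows that the drift may be allowed to vanish.
\end{abstract}

\subjclass[2020]{Primary 35R11; secondary 35B65, 35H10}
\keywords{Fractional Laplacian, supercritical drift, Sobolev spaces, local
regularity, energy estimates}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:Intro}
The subject of this article is the operator
\[
Au:=(-\Delta)^su+\nu\cdot\nabla u,
\]
where $\nu$ is a real vector field and $(-\Delta)^s$ is the Fourier multiplier
on $\RR^n$ with symbol $|\xi|^{2s}$. It occurs in the study of stable processes
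with drift, and of the dissipative quasi-geostrophic and Burgers equations. In
the supercritical range, $s\in(0,1/2)$, the drift has higher order than the
diffusion, and elliptic theory does not apply. Epstein and Pop
\cite{Epstein_Pop} showed that solutions nevertheless gain $2s$ derivatives.
Our purpose is to prove this by elementary means.

Following \cite{Epstein_Pop}, we let $\cS'_{(0,s)}(\RR^n)$ be the space of
those $u\in\cS'(\RR^n)$ for which $|\xi|^{2s}\widehat u$ is a tempered
distribution. All we use about this product is that it has its ordinary meaning
on $\RR^n\setminus\{0\}$. To remove the singularity at the origin, fix a
smooth, strictly positive function $p$ on $\RR^n$ with $p(\xi)=|\xi|^{2s}$ for
$|\xi|\geq1$, and set
\[
Pu:=\cF^{-1}(p\,\widehat u),\quad\forall u\in\cS'(\RR^n).
\]
The Fourier transform of $(-\Delta)^su-Pu$ is supported in the closed unit
ball, so
\begin{equation}
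\label{eq:Smooth_error}
(-\Delta)^su-Pu\in\cC^\infty(\RR^n),\quad\forall u\in\cS'_{(0,s)}(\RR^n).
\end{equation}
Local regularity for $A$ is therefore the same as for $P+\nu\cdot\nabla$.

The idea of the proof is that a real vector field is skew-adjoint, up to a
bounded operator, in every Sobolev space. In the real part of an energy
identity the drift thus counts as a term of order zero, which a diffusion of
any positive order dominates. This leads to the following result.

\begin{thm}[Local regularity of solutions]
\label{thm:Main}
Let $s\in(0,1/2]$ and $l\in\RR$, let $\Omega\subset\RR^n$ be open, and let
$\nu\in\cC^\infty(\Omega;\RR^n)$. If $u\in\cS'_{(0,s)}(\RR^n)$ and
$Au\in H^l_{\loc}(\Omega)$, then
\[
u\in H^{l+2s}_{\loc}(\Omega)\quad\hbox{and}\quad
\nu\cdot\nabla u\in H^l_{\loc}(\Omega).
\]
\end{thm}

\begin{rmk}[The theorem of Epstein and Pop]
In \cite[Theorem 1.1]{Epstein_Pop} it is assumed that $s\in(0,1/2)$, that $\nu$
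is smooth near $x_0$ with $\nu(x_0)\neq0$, and that $u\in\cS'_{(0,s)}(\RR^n)$
satisfies $\psi_r(\cdot-x_0)Au\in H^l(\RR^n)$, where $\psi_r$ is a cut-off
function equal to $1$ on $B_r(0)$. The conclusion is that, for some
$r_0\in(0,r)$, one has $\chi u\in H^{l+2s}(\RR^n)$ and
$\chi\nu\cdot\nabla u\in H^l(\RR^n)$ for all cut-off functions $\chi$ supported
in $B_{r_0}(x_0)$. This follows from Theorem \ref{thm:Main} with
$\Omega=B_{r_0}(x_0)$, for \emph{any} $r_0<r$ such that $\nu$ is smooth on that
ball. The hypothesis $\nu(x_0)\neq0$ is not needed.
\end{rmk}

\subsection{Comparison with previous research}
\label{subsec:Previous_research}
The proof in \cite{Epstein_Pop} inverts the operator modulo smoothing terms.
For $s>1/4$ this is done directly, in the H\"ormander class
$S^{-2s}_{2s,1-2s}$, and $\nu$ may vanish. To reach all $s\in(0,1/2)$, Epstein
and Pop construct a diffeomorphism of $\RR^n$ that straightens $\nu$ near
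$x_0$, transform the operator by it, and build a parametrix in the class
$S^{-2s}_{2s,0}$. It is the straightening that requires $\nu(x_0)\neq0$. Lemmas
\ref{lem:Weight} and \ref{lem:Gain} below replace all of these constructions.
The standard cut-off and iteration scheme of \S\ref{sec:Localization} is also
used in \cite{Epstein_Pop}. The parametrix gives, in addition, the leading
singularity of the Green's kernel, a question that we do not address.

For rough drifts, regularity in H\"older spaces was obtained by Caffarelli and
Vasseur \cite{Caffarelli_Vasseur} when $s=1/2$, and by Silvestre
\cite{Silvestre} when $s\leq1/2$; see Li and Zhao \cite{Li_Zhao} for a recent
Schauder estimate for general stable operators. Closer to our argument is the
energy method of Chen, Zhang and Zhao \cite[\S\S 2--3]{Chen_Zhang_Zhao}, also
used by Zhang and Zhao \cite{Zhang_Zhao}. It is applied to each dyadic block of
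the solution, and relies on Bernstein inequalities and on a commutator estimate
proved by Bony's decomposition. In \cite{Chen_Zhang_Zhao} it gives global Besov
estimates for the evolution equation with H\"older drift, in a bounded range of
indices. Theorem \ref{thm:Main} requires a smooth drift, but it is local and
covers distribution solutions and all real indices. A single weight takes the
place of the dyadic blocks.

The devices that we combine are known. Regularizing an energy estimate for a
first order operator goes back to Friedrichs \cite{Friedrichs}, and regularized
Sobolev weights like \eqref{eq:Weight} are used by H\"ormander
\cite{Hormander}. Symmetrization of a transport term on the Fourier side
appears, for the fractal Burgers equation, in the work of Kiselev, Nazarov and
Shterenberg \cite[Lemma 2.1]{KNS}. The contribution of this article is to show
that these devices suffice for Theorem \ref{thm:Main}. No result from the works
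cited above is used in the proof.

\subsection{Outline of the article}
\label{subsec:Outline}
In \S\ref{sec:Energy} we show that a solution on $\RR^n$ which is as regular as
its source gains $2s$ derivatives. In \S\ref{sec:Localization} we apply this
repeatedly to $\chi u$, with $\chi$ a cut-off function, and obtain Theorem
\ref{thm:Main}.

\subsection{Notations and conventions}
\label{subsec:Notation}
Throughout, $s\in(0,1/2]$. Distributions may be complex-valued, and
$\cF v(\xi)=\widehat v(\xi)=\int e^{-ix\cdot\xi}v(x)\,dx$. We put
\[
\jp{\xi}:=1+|\xi|,\qquad \|v\|_t:=\|\jp{\cdot}^t\,\widehat v\|_{L^2}.
\]
The Sobolev space $H^t=H^t(\RR^n)$ is defined by the norm $\|\cdot\|_t$, and
$u\in H^t_{\loc}(\Omega)$ means that $\chi u\in H^t$ for all
$\chi\in\cC^\infty_c(\Omega)$. Since
$\jp{\xi}^t\leq\jp{\xi-\eta}^{|t|}\jp{\eta}^t$, Young's convolution inequality
gives
\begin{equation}
\label{eq:Young}
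\big\|\jp{\cdot}^t\,(|h|*|\widehat v|)\big\|_{L^2}
\leq\big\|\jp{\cdot}^{|t|}h\big\|_{L^1}\|v\|_t .
\end{equation}
In particular, multiplication by $\chi\in\cC^\infty_c(\RR^n)$ preserves $H^t$,
because $\widehat{\chi v}=(2\pi)^{-n}\widehat\chi*\widehat v$. The symbol $p$
satisfies, for some $c>0$ and all multi-indices $\alpha$,
\begin{equation}
\label{eq:Symbol}
p(\xi)\geq c\jp{\xi}^{2s},\qquad
|\partial^\alpha p(\xi)|\leq C_\alpha\jp{\xi}^{2s-|\alpha|}.
\end{equation}

\section{A weighted energy estimate}
\label{sec:Energy}
Given $t\in\RR$ and $\eps>0$, we work with the weight
\begin{equation}
\label{eq:Weight}
m(\xi):=\frac{\jp{\xi}^{t+s}}{1+\eps\jp{\xi}},
\end{equation}
which increases to $\jp{\xi}^{t+s}$ as $\eps\downarrow0$. The next inequality,
whose right-hand side depends only on $\xi-\eta$ and not on $\eps$, expresses
the cancellation in the drift term.

\begin{lem}[An inequality for the weight]
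\label{lem:Weight}
Let $N:=|t|+1$. Then
\[
\left|\frac{m(\xi)}{m(\eta)}\,\eta-\frac{m(\eta)}{m(\xi)}\,\xi\right|
\leq(2N+1)\jp{\xi-\eta}^{N+1},\quad\forall\xi,\eta\in\RR^n.
\]
\end{lem}

\begin{proof}
By symmetry we may assume that $|\eta|\leq|\xi|$. Let
$q:=\jp{\xi}/\jp{\eta}$ and $\theta:=m(\xi)/m(\eta)$. Then
$0\leq q-1\leq|\xi-\eta|/\jp{\eta}$, and
$q^{-N}\leq q^{t+s-1}\leq\theta\leq q^{t+s}\leq q^N$. By the mean value
theorem, $|\theta-\theta^{-1}|\leq q^N-q^{-N}\leq2Nq^N(q-1)$. Hence
\[
|\theta\eta-\theta^{-1}\xi|
\leq|\theta-\theta^{-1}|\,|\eta|+\theta^{-1}|\xi-\eta|
\leq(2N+1)\,q^N|\xi-\eta|,
\]
and it remains to note that $q\leq\jp{\xi-\eta}$.
\end{proof}

\begin{lem}[Gain of $2s$ derivatives]
\label{lem:Gain}
Let $t\in\RR$ and $\mu\in\cC^\infty_c(\RR^n;\RR^n)$. If $v$ and
$f:=Pv+\mu\cdot\nabla v$ both belong to $H^t$, then $v\in H^{t+2s}$.
\end{lem}

\begin{proof}
Let $b:=(2\pi)^{-n}\widehat\mu$ and $g:=m\widehat v$. The Fourier transform of
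the equation is
\[
p(\xi)\widehat v(\xi)+\int ib(\xi-\eta)\cdot\eta\;\widehat v(\eta)\,d\eta
=\widehat f(\xi).
\]
We multiply by $m\overline g$ and integrate in $\xi$, which gives
\begin{equation}
\label{eq:Energy}
\int p|g|^2\,d\xi+I=\int m\widehat f\,\overline g\,d\xi,
\end{equation}
where
\[
I:=\iint ib(\xi-\eta)\cdot\frac{m(\xi)}{m(\eta)}\,\eta\;
g(\eta)\overline{g(\xi)}\,d\eta\,d\xi .
\]
All these integrals converge absolutely. Indeed, $2s\leq1$ implies that
$m^2\leq\eps^{-2}\jp{\xi}^{2t-1}$, so $\jp{\xi}^{1-t}mg\in L^2$. On the other
hand, each of $p\widehat v$, $\widehat f$ and $|b|*|\widehat{\nabla v}|$ lies
in $L^2$ after multiplication by $\jp{\xi}^{t-1}$, by \eqref{eq:Symbol} and
\eqref{eq:Young}.

Because $\mu$ is real, $\overline{b(\eta-\xi)}=b(\xi-\eta)$. Exchanging $\xi$
and $\eta$ in $\overline I$ and adding the result to $I$, we find that
\[
2\re I=\iint ib(\xi-\eta)\cdot
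\left(\frac{m(\xi)}{m(\eta)}\,\eta-\frac{m(\eta)}{m(\xi)}\,\xi\right)
g(\eta)\overline{g(\xi)}\,d\eta\,d\xi .
\]
Lemma \ref{lem:Weight} and Young's inequality now give
$|\re I|\leq C\|g\|_{L^2}^2$, where the constant
$C:=(2N+1)\|\jp{\cdot}^{N+1}b\|_{L^1}$ does not depend on $\eps$.

Let $Y:=\|\jp{\cdot}^sg\|_{L^2}$, which is finite because
$\jp{\xi}^sm\leq\eps^{-1}\jp{\xi}^t$. We take real parts in \eqref{eq:Energy},
and use $p\geq c\jp{\xi}^{2s}$, $m\leq\jp{\xi}^{t+s}$ and the Cauchy--Schwarz
inequality, to obtain
\[
cY^2\leq\int m\big(|\widehat f|+C|\widehat v|\big)|g|\,d\xi
\leq\big(\|f\|_t+C\|v\|_t\big)Y.
\]
Thus $cY\leq\|f\|_t+C\|v\|_t$. As $\eps\downarrow0$, the quantity $Y$ increases
to $\|v\|_{t+2s}$ by monotone convergence, so this norm is finite.
\end{proof}

\section{Localization}
\label{sec:Localization}
To apply Lemma \ref{lem:Gain} to $\chi u$, we need to know that the commutator
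$[P,\chi]u:=P(\chi u)-\chi Pu$ loses no derivatives. This is a standard fact,
and we include its proof.

\begin{lem}[Commutator with a cut-off function]
\label{lem:Cutoff}
Let $t\in\RR$ and $\chi\in\cC^\infty_c(\Omega)$. If $u\in\cS'(\RR^n)$ belongs
to $H^t_{\loc}(\Omega)$, then $[P,\chi]u\in H^t$.
\end{lem}

\begin{proof}
Using a second cut-off function, write $u=u_1+u_2$, where $u_1\in H^t$ and
$u_2\in\cS'(\RR^n)$ vanishes near $\supp\chi$. We have
\[
\cF\big([P,\chi]u_1\big)(\xi)=(2\pi)^{-n}\int
\big(p(\xi)-p(\eta)\big)\,\widehat\chi(\xi-\eta)\,\widehat{u_1}(\eta)\,d\eta .
\]
Since $2s\leq1$, the function $p$ is Lipschitz by \eqref{eq:Symbol}. Inequality
\eqref{eq:Young}, with $h(\xi)=|\xi|\,\widehat\chi(\xi)$, then shows that
$[P,\chi]u_1\in H^t$.

Next, let $K:=\cF^{-1}p$. If $|\alpha|>|\beta|+n+1$, then
$\partial^\alpha(\xi^\beta p)\in L^1$ by \eqref{eq:Symbol}, so
$x^\alpha\partial^\beta K$ is a bounded continuous function. We can therefore
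write $K=K_0+K_1$, with $K_1\in\cS(\RR^n)$ and with $K_0$ supported in as small
a ball about the origin as we wish. If the ball is small enough, then $K_0*u_2$
vanishes near $\supp\chi$, and so
\[
[P,\chi]u_2=-\chi Pu_2=-\chi\,(K_1*u_2)\in\cC^\infty_c(\RR^n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
By \eqref{eq:Smooth_error}, the distribution $F:=Pu+\nu\cdot\nabla u$ belongs
to $H^l_{\loc}(\Omega)$. The argument has two steps.

\begin{step}[Local gain of regularity]
\label{step:Gain}
Suppose that $u\in H^t_{\loc}(\Omega)$ for some $t\leq l$. Given
$\chi\in\cC^\infty_c(\Omega)$, choose $\mu\in\cC^\infty_c(\RR^n;\RR^n)$ equal
to $\nu$ near $\supp\chi$. Then $\chi u\in H^t$, and
\[
P(\chi u)+\mu\cdot\nabla(\chi u)
=\chi F+(\nu\cdot\nabla\chi)u+[P,\chi]u .
\]
The three terms on the right lie in $H^t$, the last one by Lemma
\ref{lem:Cutoff}. Lemma \ref{lem:Gain} gives $\chi u\in H^{t+2s}$. As $\chi$
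was arbitrary, $u\in H^{t+2s}_{\loc}(\Omega)$.
\end{step}

\begin{step}[Iteration]
A tempered distribution has finite order, say $M$, so
$|\widehat{\chi u}(\xi)|\leq C_\chi\jp{\xi}^M$ for every
$\chi\in\cC^\infty_c(\Omega)$. Hence $u\in H^{l-2sJ}_{\loc}(\Omega)$ for some
positive integer $J$. Applying Step \ref{step:Gain} successively with
$t=l-2sJ,\ldots,l-2s,l$, we arrive at $u\in H^{l+2s}_{\loc}(\Omega)$. Finally,
$P$ maps $H^{l+2s}$ to $H^l$, so Lemma \ref{lem:Cutoff} yields
\[
\chi\nu\cdot\nabla u=\chi F-P(\chi u)+[P,\chi]u\in H^l,
\quad\forall\chi\in\cC^\infty_c(\Omega).
\]
\end{step}
Both assertions of the theorem are proved.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Caffarelli_Vasseur}
L.~A. Caffarelli and A.~Vasseur, \emph{Drift diffusion equations with
fractional diffusion and the quasi-geostrophic equation}, Ann. of Math. (2)
\textbf{171} (2010), 1903--1930.

\bibitem{Chen_Zhang_Zhao}
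Z.-Q. Chen, X.~Zhang, and G.~Zhao, \emph{Well-posedness of supercritical SDE
driven by L\'evy processes with irregular drifts}, arXiv:1709.04632.

\bibitem{Epstein_Pop}
C.~L. Epstein and C.~A. Pop, \emph{Regularity for the supercritical fractional
Laplacian with drift}, J. Geom. Anal. \textbf{26} (2016), 1231--1268. We refer
to the version arXiv:1309.5892.

\bibitem{Friedrichs}
K.~O. Friedrichs, \emph{The identity of weak and strong extensions of
differential operators}, Trans. Amer. Math. Soc. \textbf{55} (1944), 132--151.

\bibitem{Hormander}
L.~H\"ormander, \emph{Linear partial differential operators}, Springer, Berlin,
1963.

\bibitem{KNS}
A.~Kiselev, F.~Nazarov, and R.~Shterenberg, \emph{Blow up and regularity for
fractal Burgers equation}, Dyn. Partial Differ. Equ. \textbf{5} (2008),
211--240; arXiv:0804.3549.

\bibitem{Li_Zhao}
Y.~Li and G.~Zhao, \emph{On the Schauder estimates for non-local equations with
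drift: the supercritical case}, arXiv:2608.09051.

\bibitem{Silvestre}
L.~Silvestre, \emph{On the differentiability of the solution to an equation
with drift and fractional diffusion}, Indiana Univ. Math. J. \textbf{61}
(2012), 557--584; arXiv:1012.2401.

\bibitem{Zhang_Zhao}
X.~Zhang and G.~Zhao, \emph{Dirichlet problem for supercritical nonlocal
operators}, arXiv:1809.05712.

\end{thebibliography}

\end{document}
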